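# Large samples and social learning in a changing environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state model of social learning of Lévy, Pęski and Vieille when agents observe many past actions. Private signals are costly or bounded, and the population is renewed gradually. As the sample size grows, welfare in every symmetric equilibrium is asymptotically at most the payoff of an agent who is indifferent about using a private signal. The bound is uniform in the speed at which the state changes. When the state is nearly persistent, a large sample is worth as much as a single observation. With binary signals, it is worth nothing. At any fixed speed, equilibria converge to a limit that we give in closed form, and large samples can be strictly worse than one observation. Gradual renewal is needed: when agents enter in cohorts of fixed size, the aggregate action can serve as a clock, and the bound fails.

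## 1 Introduction

A natural remedy for herding is to let people observe more of their peers. When the state is fixed, this works quickly: Banerjee and Fudenberg (2004) obtain complete learning from samples of two actions, under a mild condition on signals. Lévy, Pęski and Vieille (2022, 2024; henceforth LPV) show that matters are different when the state changes, however rarely. Their benchmark is the belief $\hat p$ at which an agent is indifferent about using a private signal. With one or two observations, welfare is at most $\hat p$. With three observations and weak signals, it can exceed $\hat p$.

This leaves open what large samples achieve. LPV's Theorem 4 shows that the welfare of regular equilibria tends to $\hat p$ under a joint condition on the sample size $n$ and the signals. For binary signals of precision $\pi<1$, that condition fails as soon as $n(1-\pi)\ge 1$. There are reasons to expect large samples to do well. The actions of a continuum of informed agents reveal the state, a large sample measures these actions accurately, and a planner can approach the first best (LPV, Theorem 6).

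We show that, in equilibrium, the gains disappear as samples become large. Our main result (Theorem 1) bounds welfare by $\hat p+o(1)$ as $n\to\infty$. It covers every symmetric equilibrium, every signal structure without perfectly revealing signals, and every speed of change. Beliefs need not be monotone in the sample, and the steady state need not be ergodic. Renewal must be gradual: either time is continuous, or the fraction $\rho$ of agents replaced in a period is small relative to the sampling error $1/\sqrt n$.

We then solve for the limit (Theorem 2). When a share $x$ of the population plays action 1, newcomers hold the unique belief at which their best reply plays action 1 with probability $x$. This determines the distribution of $x$ and welfare.

The main difficulty is that the law of large numbers does not apply where it matters. When the state is persistent, the population is usually so close to a consensus that samples are unanimous, however large they are. The value of such a sample depends on the behavior of the rare agents who see a few dissenters. We show that their incentives, taken together, have only one possible outcome in the limit, and that it leaves unanimous agents indifferent.

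Finally, Theorem 3 shows that a restriction on renewal is necessary. For fixed $\rho$, very large samples let agents read off when society last consulted its signals, and what it found. This supports welfare well above $\hat p$.

The paper belongs to the literature started by Banerjee (1992), Bikhchandani, Hirshleifer and Welch (1992), and Smith and Sørensen (2000). Theorem 1 can be read as a dynamic form of the paradox of Grossman and Stiglitz (1980), which also covers free but bounded signals. The closest large-sample result that we know of is due to Dasaratha, Golub and Hak (2023). In their Gaussian network model, large neighborhoods aggregate information well only if signal qualities are diverse. Kabos and Meyer (2021) and Antić and Pei (2026) study other steady-state models, and Huang (2022) studies a changing state with a fully observed history.

We borrow several ideas. The comparison with imitation in Lemma 6 goes back to Banerjee and Fudenberg (2004), and that lemma is a local version of LPV's consensus theorem. The balance equations of Lemma 3 are a weak form of LPV's continuous-time equations. The differential inequality in Appendix B is a standard device for proving Liouville theorems. The equilibrium of Theorem 3 adapts the temporary cascades of Moscarini, Ottaviani and Smith (1998).

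Section 2 presents the model and Section 3 a benchmark. Section 4 contains the results on large samples, Section 5 treats large cohorts, and Section 6 concludes. The theorems are proved in the appendices. Numbered results of LPV refer to their 2022 version.

## 2 The model

### 2.1 States and actions

The model is LPV's. There is a continuum of agents. Each chooses an action $a\in\{0,1\}$ when she enters, and earns 1 if it matches the current state $\theta\in\{0,1\}$ and 0 otherwise. Between periods, the state switches with probability $\lambda\in(0,\frac12)$.

### 2.2 Timing and sampling

In each period, a fraction $\rho\in(0,1]$ of the population is replaced. Let $x$ be the share of the current population playing 1. An entrant observes the number $k$ of ones in $n$ independent draws. Thus $k$ has probability $B_k(x)=\binom nk x^k(1-x)^{n-k}$. We write $t=k/n$.

We measure the speed of change by
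$$\kappa=\frac{\lambda}{\rho(1-2\lambda)}\in(0,\infty),$$
which is roughly the number of switches per lifetime. We also allow $\rho=0$. This stands for LPV's continuous-time game, in which agents are replaced at rate 1 and the state switches at rate $\kappa$.

### 2.3 Private signals and information acquisition

After seeing her sample, an agent may buy a signal at cost $c\ge0$. A signal is identified with the posterior $q$ that it induces under a uniform prior. Its law $\mathbf P_\theta$ in state $\theta$ is symmetric: $q$ in state 0 is distributed as $1-q$ in state 1.

An agent who assigns probability $p$ to $\theta=1$ matches the state with probability $u(p)=\max(p,1-p)$ without a signal, and with some probability $v(p)$ with one. Her value is $W(p)=\max\{u(p),v(p)-c\}$, a convex and symmetric function.

**Assumption 1.** $d:=v(\frac12)-c-\frac12>0$.

There is then a threshold $\hat p>\frac12$ such that $v(p)-c>u(p)$ exactly when $p\in(\check p,\hat p)$, where $\check p:=1-\hat p$.

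**Assumption 2.** $\hat p<1$, and the signals $q=0$ and $q=1$ have probability zero.

The first part says that signals are costly or bounded. With binary signals of precision $\pi<1$, one has $\hat p=\pi-c$ and $W(p)=\max\{u(p),\hat p\}$.

### 2.4 Equilibrium concept

Let $R(p)$ be the set of pairs $\phi=(\phi_0,\phi_1)$ generated by optimal behavior at belief $p$, where $\phi_\theta$ is the probability of playing 1 in state $\theta$. A strategy induces a pair $\phi(k)$ for each count $k$. Set
$$\chi_\theta(x)=\sum_k B_k(x)\phi_\theta(k),\qquad h=\chi_\theta(x)-x .$$
If $\rho>0$, the next share is $x'=x+\rho h$. If $\rho=0$, the share follows $\dot x=h$, and we put $x'=x$.

An *equilibrium steady state* (ESS) is a strategy together with an invariant law of $(\theta,x)$, such that $\phi(k)\in R(p_k)$ for all $k$, where $p_k=\mathbf P(\theta=1\mid k)$. As in LPV, both are required to be symmetric under relabeling of states and actions. An ESS exists for every $\rho>0$ (LPV, Theorem 1). Its welfare is $w=\mathbf E[W(p_k)]$.

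## 3 A benchmark: observing the whole population

Suppose, for intuition only, that $\rho=0$ and that agents see $x$ exactly. In a steady state, $x$ crosses each level as often upward as downward. Its average drift given $x$ is therefore zero. So the belief $p$ and the behavior $\phi\in R(p)$ at $x$ must satisfy
$$p\,\phi_1+(1-p)\phi_0=x. \tag{1}$$
Both actions are then played at every interior share, which requires $p\in[\check p,\hat p]$. The next two lemmas solve (1).

**Lemma 1.**

1. *$R$ has a closed graph and nonempty convex values. It equals $\{(0,0)\}$ for $p<\check p$ and $\{(1,1)\}$ for $p>\hat p$. If $p<p'$, $\phi\in R(p)$ and $\phi'\in R(p')$, then $\phi\le\phi'$.*
2. *There is $C$ such that $\phi_0\le\phi_1\le C\phi_0$ for all optimal $\phi$. For each $\delta>0$, $\phi_0$ is bounded away from zero over beliefs $p\ge\check p+\delta$.*
3. *If $\phi\in R(p)$ and $z\in[0,1]$, then $p\phi_1-(1-p)\phi_0-(2p-1)z\ge 2d\,z(1-z)$.*

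**Proof.** The agent maximizes a linear payoff, continuous in $p$, over a compact convex set. She plays 1 only when her final belief is at least $\frac12$, and plays 0 only when it is at most $\frac12$. Hence $\phi_0\le\phi_1$. Moreover $\phi_\theta\le\mathbf P_\theta(q\ge1-p)$ if $p<\hat p$, and $\phi_\theta\ge\mathbf P_\theta(q>1-p)$ if $p>\check p$. Part 1 follows.

Signals are valuable just above $\check p$, and none reveals the state. So $\mathbf P_0(q>1-p)>0$ for $p>\check p$, which gives the lower bound in part 2. If $c=0$, likelihood ratios are at most $\hat p/\check p$. If $c>0$, every buyer plays 1 in state 0 with probability at least $\mathbf P_0(q>\hat p)>0$. Either way, $\phi_1\le C\phi_0$.

The left side of part 3 is the probability of matching the state, which is at least $W(p)$, minus the payoff from playing 1 with probability $z$. With $m=\min(z,1-z)$, the latter is at most $(1-2m)u(p)+m$. This is at most $W(p)-2md$, because $W\ge\frac12+d$. ∎

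**Lemma 2.** *For each $x\in(0,1)$, there is a unique belief $p^*(x)$ at which (1) has a solution $\phi\in R(p)$. The function $p^*$ is nondecreasing and extends continuously to $[0,1]$, with $p^*(0)=\check p$ and $p^*(1)=\hat p$. For all $z,p\in[0,1]$ and $\phi\in R(p)$,*
$$\big(p-p^*(z)\big)\,\big(p^*(z)\phi_1+(1-p^*(z))\phi_0-z\big)\ \ge\ 0. \tag{2}$$

**Proof.** The values of the left side of (1) form an interval-valued correspondence in $p$. It has a closed graph, is nondecreasing, and goes from 0 to 1. So a solution exists. At a solution, Lemma 1(3) with $z=x$ gives
$$p(1-p)(\phi_1-\phi_0)\ge d\,x(1-x)>0. \tag{3}$$
Any higher belief therefore gives a strictly higher left side, which proves uniqueness. Continuity follows from the closed graph, and the boundary values from Lemma 1(2) and symmetry. Equation (1) also holds at $x=0$ and $x=1$, with $\phi=(0,0)$ and $\phi=(1,1)$. Comparing $\phi$ with the solution of (1) at $z$, Lemma 1(1) gives (2). ∎

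## 4 Large samples: equilibrium analysis

### 4.1 Equilibrium welfare

**Theorem 1.** *For every $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, $c$ and the signal distribution, with the following property. If $n\ge1/\delta$ and $\rho\sqrt n\le\delta$, then for every $\kappa>0$, every ESS satisfies*
$$\mathbf E\big[\operatorname{dist}(p_k,[\check p,\hat p])\big]\le\varepsilon\qquad\text{and}\qquad w\le\hat p+\varepsilon .$$
*If in addition $\kappa\le\delta$, then $w\ge\hat p-\varepsilon$.*

In continuous time, the condition on $\rho$ is vacuous. Since $\delta$ does not depend on $\kappa$, the theorem applies however persistence and sample size grow together.

In the persistent limit, one observation already yields $\hat p$ (LPV, Section 3). A large sample adds nothing to it. LPV's Theorem 5 reports equilibria above $\hat p$ for $n=3$ and weak binary signals, when $\rho$ and $\kappa$ are small. Three observations can thus do strictly better than any sufficiently large number.

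With binary signals $W\ge\hat p$, so we obtain the following.

**Corollary 1.** *With binary signals, welfare converges to $\pi-c$ as $n\to\infty$ and $\rho\sqrt n\to0$, uniformly over speeds and equilibria. This is the welfare of an agent who observes nobody.*

**Proof sketch of Theorem 1.** Optimality implies that (2), evaluated at $z=t$, is nonnegative for every sample. Stationarity implies that the same expression, evaluated at the true share $x$, is nonpositive on average. When samples contain many dissenters, $t$ is close to $x$ in relative terms, so both averages must vanish. This rules out beliefs below $\check p$ at such samples.

Unanimous samples need another argument. As $n\to\infty$, the number of dissenters near a consensus is Poisson with mean $y=nx$, and sampling noise does not vanish. We compare the two signs again, this time discounting large counts at a rate $\tau$. If $\mathcal E(\tau)$ is the discounted squared deviation from (1), we obtain $\mathcal E^2\le -C\tau\mathcal E'$. No positive function satisfies this on a whole interval $(0,\frac12]$. So (1) holds with $p=\check p$ at every $y$, including $y=0$. Dissent then grows in one state and decays in the other at rates in the ratio $\hat p:\check p$. As a result, a consensus is right at most a fraction $\hat p$ of the time.

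### 4.2 Aggregate behavior: a closed form

For the next result, assume that $c=0$ or that the signal $q=\hat p$ has probability zero. This includes binary signals. Each $R(p)$ is then a segment of nonnegative slope, so (1) has a unique solution $\chi^*(x)\in R(p^*(x))$. It is continuous in $x$, by the closed graph. Let
$$G(x)=p^*(x)\big(1-p^*(x)\big)\big(\chi_1^*(x)-\chi_0^*(x)\big),$$
which is positive on $(0,1)$ by (3).

**Theorem 2.** *Consider any sequence of ESS with $n\to\infty$, $\rho\sqrt n\to0$ and $\kappa\to\kappa_\infty\in(0,\infty)$. Then $p_k-p^*(x)\to0$ in probability. The law of $x$ converges weakly to the probability density*
$$f(x)\ \propto\ \frac1{G(x)}\exp\left(\kappa_\infty\int_{1/2}^x\frac{1-2p^*(z)}{G(z)}\,dz\right),$$
*and welfare converges to $\int_0^1W(p^*(x))f(x)\,dx$.*

The inference that agents draw from a given share does not depend on the persistence of the state. Persistence only determines how often each share occurs.

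For example, take binary signals and let $\bar x=\check p\pi+\hat p(1-\pi)$. On $(0,\bar x]$, the belief is constant at $\check p$, and a fraction $x/\bar x$ of entrants use a signal. The density there is proportional to $x^{\gamma-1}$, with
$$\gamma=\frac{\kappa_\infty(2\hat p-1)\bar x}{\hat p\,\check p\,(2\pi-1)}.$$

Since $W\circ p^*\le\hat p$, $p^*(\frac12)=\frac12$ and $f>0$, Theorem 2 implies the following.

**Corollary 2.** *If $v(\frac12)-c<\hat p$, the limit welfare in Theorem 2 is strictly below $\hat p$.*

When $c>0$ and $\kappa$ is small, one observation yields exactly $\hat p$ (LPV, Proposition 1 and Remark 1). Every equilibrium with a large enough sample is then strictly worse.

## 5 Large cohorts

The condition $\rho\sqrt n\to0$ says that a sample cannot detect the change in $x$ over one period. It cannot be weakened to $\rho\to0$.

**Theorem 3.** *Assume binary signals. Fix $\rho\in(0,1)$ outside a countable set. For all small $\lambda$ outside a countable set, there are ESS, one for each large $n$, whose welfare converges to some $w(\lambda)$ as $n\to\infty$. Moreover,*
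$$\lim_{\lambda\to0}w(\lambda)=\frac12+\frac{1-\hat p}{\log\big(1/(2\hat p-1)\big)}\ >\ \hat p .$$

For $\hat p=0.6$, the limit is about $0.749$. In these equilibria, one cohort uses its signals, and the resulting jump in $x$ reveals the state. Later cohorts herd, so $x$ approaches the consensus geometrically and records the age of the last information. When that information is too old, another cohort uses its signals.

## 6 Conclusion

Under gradual renewal, a society cannot escape inertia by letting its members observe more of each other. Entrants must keep reproducing the current mix of actions on average, and they do so only if the mix is not too informative. Any gain above $\hat p$ requires samples of moderate size or renewal in detectable jumps.

Two questions remain open. Our proof gives no rate of convergence. It also does not cover the case in which $\rho$ is fixed, for instance $\rho=1$, and $\lambda\to0$ before $n\to\infty$.

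---

## Appendix A. Preliminary estimates

In Appendices A–C we fix a sequence of ESS with $n\to\infty$ and $\rho\sqrt n\to0$, and take $n$ large. Unless stated otherwise, constants $C$ depend only on $c$ and the signal distribution. A *step* is the interval between $x$ and $x'$. For a function $\zeta$, let $\bar\zeta$ be its average over the step, with $\bar\zeta=\zeta(x)$ if $x'=x$. Set
$$D(z)=2\,\mathbf E[(1-2\theta);\,x\le z]\in[-1,1].$$

### A.1 Stationarity

**Lemma 3.** *For every bounded Borel function $\zeta$,*
$$\mathbf E[h\bar\zeta]=0,\qquad \mathbf E[(2\theta-1)h\bar\zeta]=\kappa\int_0^1\zeta(z) D(z)\,dz. \tag{A.1}$$
*If a Borel set $A$ of shares or its complement is absorbing, then $\mathbf E[(1-2\theta);\,x\in A]=0$.*

**Proof.** Let $F(z)=\int_0^z\zeta$. Then $F(x')-F(x)=\rho h\bar\zeta$ and $2\mathbf E[(2\theta-1)F(x)]=\int\zeta D$. For $\rho>0$, invariance gives
$$\mathbf E F(x')=\mathbf E F(x),\qquad (1-2\lambda)\mathbf E[(2\theta-1)F(x')]=\mathbf E[(2\theta-1)F(x)],$$
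which is (A.1). For $\rho=0$ and continuous $\zeta$, apply the generator to $F(x)$ and $(2\theta-1)F(x)$. The resulting identities between finite measures extend to Borel $\zeta$.

The indicator of $\{x\in A\}$ is monotone over time and has constant mean, so it is almost surely constant. The conditional mean of $1-2\theta$ contracts strictly over time. Stationarity then gives the last claim. ∎

### A.2 Bounds on the dynamics

By symmetry, $\chi_0(\frac12)\le\frac12$. Let $\underline x$ be the smallest $z\in[0,\frac12]$ such that $\chi_0(z')\le z'$ for all $z'\in[z,\frac12]$.

**Lemma 4.**

1. *The interval $[\underline x,1]$ is absorbing, and $\chi_0(z)\le\chi_1(z)\le Cz$ on it.*
2. *Almost surely, $\chi_1(x)\le Cx$ and $|h|\le Cx(1-x)$.*
3. *Almost surely, every $z$ in the step satisfies $|z-x|\le C\rho x$ and $|\chi_i(z)-\chi_i(x)|\le C\rho\sqrt n\,x$ for $i=0,1$.*

**Proof.** Under $B_k(z)$, one has $\chi_i'(z)=\operatorname{Cov}(\phi_i(k),k)/(z(1-z))$. By Cauchy–Schwarz,
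$$|\chi_i'(z)|\le\sqrt{\frac{n\,\chi_i(z)}{z(1-z)}}. \tag{A.2}$$

We claim that $[z,1]$ is absorbing whenever $z\le\frac12$ and $\chi_0(z)\ge z$. This is clear for $\rho=0$. For $\rho>0$, take $x\ge z$. We may assume that $\theta=0$, $\chi_0(x)<x$ and $x<\frac23$, since $\chi_1\ge\chi_0$ and $x'\ge(1-\rho)x$. Let $z'$ be the last fixed point of $\chi_0$ in $[z,x]$. By (A.2), $|\chi_0'|\le\sqrt{3n}$ on $[z',x]$. Hence
$$x'\ge x-\rho(1+\sqrt{3n})(x-z')\ge z',$$
which proves the claim.

If $\underline x>0$, then $\chi_0(\underline x)=\underline x$. Part 1 now follows from the claim and Lemma 1(2).

Let $O=\{z<\frac12:\chi_0(z)>z\}$. From any $x\in O$, the process enters an absorbing interval $[z,1]$ with $z\in O$ rational and $z>x$. By stationarity, each such entry has probability zero, so $O$ is null. Thus $\chi_0(x)\le2x$ almost surely. Part 2 follows from Lemma 1(2) and symmetry.

For part 3, take $x\le\frac12$ by symmetry. The step has length at most $C\rho x$. By (A.2), $\sqrt{\chi_i}$ varies by at most $C\rho\sqrt{nx}$ on it. Now use $\chi_i(x)\le Cx$. ∎

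### A.3 Sampling error

For $s\in(0,\frac12]$ and $\ell\in\{1,2\}$, define the weight
$$\omega_{s,\ell}(z)=\min\left\{1,\Big(\frac{s}{\min(z,1/2)}\Big)^{\ell}\right\}.$$

**Lemma 5.** *Let $\omega=\omega_{s,\ell}$ with $ns\ge1$. Suppose that $\psi\ge0$ and $\sum_kB_k(z)\psi(k)\le Az$ for all $z\in[s,\frac12]$. Then, for all $x\in[0,1]$,*
$$\sum_kB_k(x)\psi(k)\,|\omega(k/n)-\omega(x)|\le CA\,(ns)^{-1/2}\,x(1-x)\,\omega(x).$$

**Proof.** Let $K(z,x)=z\log\frac zx+(1-z)\log\frac{1-z}{1-x}$. If $z$ lies between $x$ and $k/n$, then $B_k(x)\le e^{-nK(z,x)}B_k(z)$. The derivative $\omega'$ is supported in $[s,\frac12]$, where $z|\omega'(z)|\le2\omega(z)$. Writing $\omega(k/n)-\omega(x)$ as an integral of $\omega'$, we bound the left side by
$$2A\int_s^{1/2}\omega(z)e^{-nK(z,x)}\,dz .$$

We use two standard inequalities: $K(z,x)\ge(z-x)^2/(2\max(z,x))$, and $e^{-nK(z,x)}\le\big(\frac xz e^{1-x/z}\big)^{nz}$. The second gives $e^{-nK(z,x)}\le C\frac xz e^{-nz/6}$ when $x\le z/2$ and $nz\ge1$.

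Suppose first that $x\le\frac34$, and split the integral into three ranges.

- The range $z\ge2x$ contributes at most $Cx\omega(x)/(ns)$.
- The range $x/2\le z\le2x$ is empty unless $x\ge s/2$. There $\omega(z)\le4\omega(x)$, so it contributes at most $C\omega(x)\sqrt{x/n}$.
- The range $z\le x/2$ is empty unless $x\ge2s$. There $\omega(z)\le1\le(nx)^2\omega(x)$, so it contributes at most $x\omega(x)(nx)^2e^{-nx/8}$.

Each term is at most $C(ns)^{-1/2}x\omega(x)$.

If $x>\frac34$, the mirror image of the second inequality gives $e^{-nK(z,x)}\le C(1-x)e^{-n/12}$. This suffices, since $\omega(x)\ge n^{-2}$. ∎

## Appendix B. The welfare bound: Proof of Theorem 1

Let $X=\mathbf E[(\check p-p_k)^+]$. By symmetry, $\mathbf E[\operatorname{dist}(p_k,[\check p,\hat p])]=2X$. Also $W(p)\le\hat p+\operatorname{dist}(p,[\check p,\hat p])$. The upper bounds in Theorem 1 therefore amount to $X\to0$. We pass to subsequences freely.

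Set $\psi(k)=\phi_1(k)+k/n$. It satisfies the hypothesis of Lemma 5 with $A=C$ if $s\ge\underline x$, and with $A=2/s$ in any case.

### B.1 Three estimates

**Lemma 6 (local consensus).** *There is a constant $Y_0\ge1$ such that, if $\underline x\le s\le\frac12$ and $ns\ge Y_0$, then $\omega=\omega_{s,2}$ satisfies*
$$\mathbf E[x(1-x)\omega(x)]+\mathbf E[t(1-t)\omega(t)]\le C\kappa s .$$

**Proof.** Let $M=\mathbf E[x(1-x)\omega(x)]$. Lemma 1(3), applied at $z=t$, gives
$$\mathbf E[\omega(t)(2\theta-1)(a-t)]\ge2d\,\mathbf E[\omega(t)t(1-t)].$$
By Lemma 5, replacing $\omega(t)$ with $\omega(x)$ changes each side by at most $C(ns)^{-1/2}M$. The right side then becomes $2d(1-\frac1n)M$. The left side becomes $\mathbf E[\omega(x)(2\theta-1)h]$.

By Lemma 4, this last term is within $C\rho M$ of $\mathbf E[(2\theta-1)h\bar\omega]$. By (A.1), the latter is at most $\kappa\int\omega=2\kappa s$. For $Y_0$ large and $\rho$ small, the errors are absorbed and $M\le C\kappa s$. Lemma 5 also bounds the second expectation in the statement by $CM$. ∎

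**Lemma 7.** *If $z_n\to0$, then $\mathbf E[(p_k-\check p)^+;\,t\le z_n]\to0$.*

**Proof.** For each $\delta>0$, Lemma 4(2) gives
$$\mathbf P(a=1,\ t\le z_n)\le\mathbf E[\chi_1(x);\,x\le\delta]+o(1)\le C\delta+o(1).$$
So this probability vanishes. Now apply Lemma 1(2). ∎

Define
$$\eta_k=p^*(t)\phi_1(k)+(1-p^*(t))\phi_0(k)-t,\qquad r(z)=p^*(z)\chi_1(z)+(1-p^*(z))\chi_0(z)-z .$$

**Lemma 8.** *Let $s=s_n\le\frac12$. Suppose that $s$ is a positive constant, or that $s\ge\underline x$ and $ns\to\infty$. Then*
$$\mathbf E[(\check p-p_k)^+;\,t\ge s]\to0,\qquad\mathbf E[(p_k-p^*(t))\eta_k]\to0,\qquad\mathbf E[r(x)^2]\to0 .$$

**Proof.** Let $g=\omega_{s,1}/s$. Then $2\le g\le n$ and $zg(z)\le2$, and $zg(z)\ge1$ for $z\ge s$. Put
$$T=\mathbf E[g(t)(p_k-p^*(t))\eta_k],\qquad T'=\mathbf E[g(x)(\theta-p^*(x))r(x)].$$
The integrand of $T$ is nonnegative by (2).

*Step 1: $T-T'\to0$.* Let $Q(b)=(\theta-b)\big(b\phi_1(k)+(1-b)\phi_0(k)-t\big)$. Then $T=\mathbf E[g(t)Q(p^*(t))]$. Since $k$ and $\theta$ are independent given $x$, also $T'=\mathbf E[g(x)Q(p^*(x))]$. As $|Q|\le\psi(k)$ and $|Q'|\le2\psi(k)$,
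$$|T-T'|\le\mathbf E\big[\psi(k)|g(t)-g(x)|\big]+2\,\mathbf E\big[g(x)\psi(k)|p^*(t)-p^*(x)|\big].$$
The first term vanishes by Lemma 5. For the second, note that $g(x)\mathbf E[\psi(k)\mid x]\le C$ almost surely. By Hoeffding's inequality, for any $\delta>0$ the second term is at most
$$C\sup_{|z-z'|\le\delta}|p^*(z)-p^*(z')|+Cne^{-2n\delta^2}.$$
So it vanishes too.

*Step 2: an upper bound on $T'$.* Let $\Delta=\chi_1-\chi_0$, so that $h=r(x)+(\theta-p^*(x))\Delta(x)$. Fix $\delta\in(0,1)$ and put $N(z)=\Delta(z)+\delta z$. For $x>0$,
$$(\theta-p^*)r=\frac{rh-r^2+\delta x(\theta-p^*)r}{N}\le\frac{rh}{N}-\frac{r^2}{2N}+\frac{\delta x}{2}.$$
On $\{x=0\}$ we have $r=h=0$ almost surely. With $\zeta=gr/N$, and using $g\ge2\ge N$, we get
$$T'+\tfrac12\mathbf E[r(x)^2]\le\mathbf E[h\zeta(x)]+\delta .$$

By Lemma 4, $|r/N|\le C/\delta$ on almost every step. We may therefore truncate $\zeta$ elsewhere to make it bounded. By Lemma 4(3) and the uniform continuity of $p^*$, both $r$ and $N$ vary by $o(1)\,x$ on a step, uniformly. The weight $g$ varies by at most $C\rho g(x)$. Hence $|\zeta(x)-\bar\zeta|=o(1)\,g(x)/\delta^2$. Since $|h|g(x)\le C$, (A.1) gives $\mathbf E[h\zeta(x)]\to0$.

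As $\delta$ is arbitrary, $T\to0$ and $\mathbf E[r(x)^2]\to0$. Because $g\ge2$, this proves the last two claims. If $p_k<\check p$ and $t\ge s$, then $\eta_k=-t$, and the integrand of $T$ is at least $\check p-p_k$. This proves the first claim. ∎

### B.2 Unanimous samples

**Proposition 1.** *If $\kappa\to0$ and $n\underline x$ is bounded, then $(\check p-p_0)^+\,\mathbf P(k=0)\to0$.*

**Proof.** Suppose not. We may assume that $p_0\to p_\infty<\check p$ and $\mathbf P(k=0)\to M>0$. Then $\phi(0)=(0,0)$. Fix $Y_1\ge Y_0$ with $n\underline x\le Y_1$ for all $n$. In this proof, constants may depend on $Y_1$. Write $y=nx$ and $\Pi_j(y)=e^{-y}y^j/j!$.

*Step 1: the limit strategy.* Put $b^n_i(j)=n\phi_i(j+1)/(j+1)$ and
$$U^n_i(y)=\frac{\chi_i(y/n)}{y/n}=\sum_{j=0}^{n-1}b^n_i(j)\,\Pi^n_j(y),\qquad \Pi^n_j(y)=\binom{n-1}{j}\Big(\frac yn\Big)^j\Big(1-\frac yn\Big)^{n-1-j}.$$
By Lemma 4(1), $U_i^n(Y)\le C$ for $Y_1\le Y\le n$. The terms of the sum are nonnegative, so each $b_i^n(j)$ is bounded in $n$. For fixed $Y\ge Y_1$ and $y\le Y/2$, the $j$-th term is at most $Ce^{2Y}2^{-j}$ when $n\ge 2Y$.

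Along a subsequence, therefore, $b_i^n(j)\to b_i(j)$ for every $j$, and
$$U^n_i\to U_i=\sum_jb_i(j)\Pi_j$$
locally uniformly. Each $U_i$ is entire and is bounded on $[0,\infty)$.

For fixed $k\ge1$ we have $\phi(k)\to0$, so $\limsup p_k\le\check p$ by Lemma 1(2). Lemma 1(3) at $z=0$ then gives $\check p\,b_1(j)\ge\hat p\,b_0(j)$. Hence
$$\Delta_\infty:=U_1-U_0\ \ge\ (1-\check p/\hat p)\,U_1. \tag{B.1}$$

*Step 2: the limit steady state.* Let $m_i^n(dy)=\kappa^{-1}y\,\mathbf P(\theta=i,\ nx\in dy)$. Lemma 6, with $s=Y/n$ and $s=Y_1/n$, gives
$$m^n_i([0,Y])\le CY\quad(Y_1\le Y\le n/2),\qquad\int\frac{1-y/n}{(1+y)^2}\,dm_i^n\le C. \tag{B.2}$$
Along a subsequence, $m^n_i$ converges vaguely on $[0,\infty)$ to some $m_i$. The sum $m=m_0+m_1$ satisfies $m([0,Y])\le C(1+Y)$.

By (B.2), $\mathbf E[y;\,y\le Y]\to0$ for each fixed $Y>0$. Thus $y$ is with high probability either close to 0 or very large. In particular, the events $\{y\le Y\}$ and $\{k=0\}$ differ by a vanishing probability. It follows that $D(Y/n)\to2J$, where $J=M(1-2p_\infty)>0$.

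Apply (A.1) to $z\mapsto\zeta(nz)$, with $\zeta$ continuous and compactly supported. Take the half-sum and the half-difference of the two identities, and multiply by $n/\kappa$. Steps change $y$ by $O(\rho y)$, so in the limit
$$(U_1-1)\,m_1=(1-U_0)\,m_0=J\,dy. \tag{B.3}$$
Consequently $m$ has full support and $U_1\ge1$. By (B.1), $\Delta_\infty$ lies between two positive constants.

Set $r_\infty=\check pU_1+\hat pU_0-1$ and $\sigma=\hat p\,m_1-\check p\,m_0$. Then
$$U_i-1=r_\infty+(i-\check p)\Delta_\infty. \tag{B.4}$$
Together with (B.3), this gives
$$\sigma=-\frac{r_\infty}{\Delta_\infty}\,m. \tag{B.5}$$

*Step 3: the limit incentives.* For fixed $j$,
$$\frac{j+1}{\kappa}\,\mathbf P(\theta=i,\ k=j+1)=\int\Pi^n_j\,dm^n_i\ \longrightarrow\ \int\Pi_j\,dm_i .$$
Here the tails are controlled by (B.2), because $\Pi_j^n(y)\le(1-y/n)\,y^je^{-y/2}$ for large $n$. Therefore
$$V_j:=\int\Pi_j\,d\sigma=\lim\frac{j+1}{\kappa}\,\mathbf P(k=j+1)\,(p_{j+1}-\check p)\le0 .$$
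If $V_j<0$, then eventually $p_{j+1}<\check p$, so $b_0(j)=b_1(j)=0$. With $\varepsilon_j=\check p\,b_1(j)+\hat p\,b_0(j)-1$, we conclude that
$$\varepsilon_jV_j\ge0\ \text{ for all }j,\qquad r_\infty=\sum_j\varepsilon_j\Pi_j. \tag{B.6}$$

*Step 4: $r_\infty\equiv0$.* We first show that $|r_\infty'(y)|\le C/\sqrt y$. This is clear for $y\le1$. For $|\xi|\le1$,
$$\sum_jb_i(j)\Pi_j(y)e^{\xi(j-y)}=e^{y(e^\xi-1-\xi)}U_i(ye^\xi)\le Ce^{y\xi^2}.$$
For $y\ge1$, taking $\xi=\pm y^{-1/2}$ gives $\sum_jb_i(j)\Pi_j(y)|j-y|\le C\sqrt y$. The bound follows, since $\Pi_j'(y)=\Pi_j(y)(j-y)/y$.

Let $\tau\in(0,\frac12]$. We have $(1-\tau)^j\Pi_j(y)=e^{-\tau y}\Pi_j((1-\tau)y)$. By (B.5) and (B.6),
$$0\le\sum_j(1-\tau)^j\varepsilon_jV_j=-\int e^{-\tau y}\,\frac{r_\infty((1-\tau)y)\,r_\infty(y)}{\Delta_\infty(y)}\,dm .$$
Fubini's theorem applies because the $U_i$ are bounded and $m$ has linear growth.

Define $\mathcal E(\tau)=\int e^{-\tau y}r_\infty^2\,dm<\infty$. Since $|r_\infty(y)-r_\infty((1-\tau)y)|\le C\tau\sqrt y$, the last display and Cauchy–Schwarz give
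$$\mathcal E(\tau)\le C\tau\int e^{-\tau y}\sqrt y\,|r_\infty|\,dm\le C\Big(\tau\int e^{-\tau y}dm\Big)^{1/2}\big(-\tau\mathcal E'(\tau)\big)^{1/2}\le C\big(-\tau\mathcal E'(\tau)\big)^{1/2}.$$
If $\mathcal E$ is not identically zero, it is positive, and $(1/\mathcal E)'\ge1/(C^2\tau)$. Integrating from $\tau$ to $\frac12$ gives
$$1/\mathcal E(\tfrac12)\ge C^{-2}\log\frac1{2\tau},$$
which is impossible for small $\tau$. So $r_\infty=0$ $m$-almost everywhere. Since $m$ has full support, $r_\infty\equiv0$.

*Step 5: the contradiction.* Apply the first identity in (A.1) to $\zeta(z)=\mathbf 1\{z\le1/n\}/\max(z,\delta)$, and let $\delta\to0$. By Lemma 4, $|h\bar\zeta|\le C$ almost surely, so the identity passes to the limit on $\{x>0\}$.

The limiting integrand equals $(U^n_\theta(y)-1)(1+O(\rho))$ on $\{0<y\le\frac12\}$, and it vanishes on $\{y>2\}$. Recall that $y$ is with high probability either close to 0 or very large. Hence
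$$\mathbf E[U_\theta(0)-1;\ 0<y\le\tfrac12]\to0 .$$
By (B.4) and Step 4, $U_\theta(0)-1=(\theta-\check p)\Delta_\infty(0)$. So $\mathbf E[\theta-\check p;\ 0<y\le\frac12]\to0$.

The set $\{x=0\}$ is absorbing, so Lemma 3 gives $\mathbf E[\theta-\check p;\ x=0]\ge0$. Adding these two statements yields $M(p_\infty-\check p)\ge0$, a contradiction. ∎

### B.3 Conclusion

Along a subsequence, one of the following three cases holds.

*Case 1: $\kappa\ge\kappa_0>0$.* Assume that the law of $(\theta,x)$ converges to some $\nu$. The law of $(\theta,t)$ has the same limit. Let $D_\nu$ be the function $D$ associated with $\nu$.

Apply (A.1) to $\zeta(z)=\mathbf 1\{z\ge\delta\}/z$. By Lemma 4, $|h\bar\zeta|\le C$. In the limit, $\int_\delta^1D_\nu(z)\,dz/z\le C/\kappa_0$ for all $\delta>0$. As $D_\nu$ is right-continuous, $D_\nu(0)\le0$.

Choose $z_n\to0$ so slowly that $\mathbf P(\theta=i,\ t\le z_n)\to\nu(\theta=i,\ x=0)$ for both $i$. Lemma 7 gives $D_\nu(0)\ge2(1-2\check p)\,\nu(x=0)$. Hence $\nu(x=0)=0$.

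Lemma 8 with a constant $s$ now gives $\limsup X\le\nu(x\le s)$. This tends to zero with $s$.

*Case 2: $\kappa\to0$ and $n\underline x\to\infty$.* Let
$$z_n=\underline x\,\max\{\sqrt\kappa,(n\underline x)^{-1/2}\},\qquad x^+=\min(2\underline x,\tfrac12).$$
Lemma 6 with $s=\underline x$ gives $\mathbf P(z_n/2\le x\le x^+)\le C\sqrt\kappa\to0$. Since $nz_n\to\infty$ and $z_n/\underline x\to0$, Chebyshev's inequality shows that the events $\{t\le z_n\}$, $\{x<\underline x\}$ and $\{x\le x^+\}$ differ by vanishing probabilities. By Lemmas 3, 4(1) and 7,
$$0=\mathbf E[(1-2\theta);\,x<\underline x]\ge(1-2\check p)\,\mathbf P(t\le z_n)-o(1).$$
Thus $\mathbf P(x\le x^+)\to0$. As $\mathbf P(x\le\frac12)\ge\frac12$, eventually $x^+=2\underline x$. Chebyshev's inequality then gives $\mathbf P(t\le\underline x)\to0$. Lemma 8 with $s=\underline x$ yields $X\to0$.

*Case 3: $\kappa\to0$ and $n\underline x$ is bounded.* Choose $Y_n\to\infty$ with $Y_n\le n/2$ and $\kappa Y_n\to0$, and put $s=Y_n/n$. Counts $k\ge Y_n$ contribute $o(1)$ to $X$ by Lemma 8. Counts $1\le k\le Y_n$ have probability at most $C\kappa Y_n$ by Lemma 6. The count $k=0$ contributes $o(1)$ by Proposition 1.

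This proves that $X\to0$.

For the lower bound, let $\kappa\to0$. Lemma 6 with $s=\frac12$ gives $\mathbf E[t(1-t)]\to0$. So $\mathbf P(z_n<t<1-z_n)\to0$ for some $z_n\to0$. By Lemma 7, symmetry and $X\to0$, the distance from $p_k$ to $\{\check p,\hat p\}$ vanishes in probability. Hence $w\to\hat p$. ∎

## Appendix C. The closed form: Proof of Theorem 2

*Step 1: behavior.* The set $S=\{(z,\phi):\phi\in R(p^*(z))\}$ is compact. Equality in (2) forces $(z,\phi)\in S$. This is clear if $p=p^*(z)$. Otherwise, $\phi$ and $\chi^*(z)$ are ordered and have the same $p^*(z)$-weighted average, so they coincide. By compactness and Lemma 8, the distance from $(t,\phi(k))$ to $S$ vanishes in probability, and so does $r(x)$.

Take shares $x_n\to z$ such that $r(x_n)\to0$ and such that the expected distance to $S$, given $x=x_n$, vanishes. Every limit law of $\phi(k)$ given $x=x_n$ is carried by the convex set $R(p^*(z))$. So every limit point of $\chi(x_n)$ lies in that set and solves (1) at $z$. It therefore equals $\chi^*(z)$.

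It follows that $\chi(x)-\chi^*(x)\to0$ in probability. With $\Delta^*=\chi_1^*-\chi_0^*$, this gives
$$h-(\theta-p^*(x))\Delta^*(x)\to0\quad\text{in probability}. \tag{C.1}$$

*Step 2: beliefs.* Let $\xi(z)=\sum_kB_k(z)\operatorname{sign}(p_k-p^*(k/n))$. Then $|\xi|\le1$, and $|\xi'(z)|\le\sqrt{n/(z(1-z))}$ as in (A.2). Let $g\ge0$ be continuous with compact support in $(0,1)$, and put $\zeta=g\xi/\Delta^*$. By (C.1),
$$\mathbf E\big[g(t)|p_k-p^*(t)|\big]=\mathbf E\big[g(x)(\theta-p^*(x))\xi(x)\big]+o(1)=\mathbf E[h\zeta(x)]+o(1).$$
Since $\rho\sqrt n\to0$, $\zeta$ varies by $o(1)$ on a step. So the right side vanishes by (A.1).

By Case 1 of Appendix B.3 and symmetry, no limit law of $x$ charges $\{0,1\}$. Hence $p_k-p^*(t)\to0$ in probability, and the same holds with $x$ in place of $t$.

*Step 3: the steady state.* Let $\nu$ be a limit law of $(\theta,x)$, with marginal $\nu_x$. By Step 2, $\nu(\theta=1\mid x)=p^*(x)$. Thus
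$$D_\nu(z)=2\int_{[0,z]}(1-2p^*)\,d\nu_x .$$
Passing to the limit in the half-sum of the identities (A.1), and using (C.1), gives $G\,d\nu_x=\frac12\kappa_\infty D_\nu\,dz$. So $\nu_x$ has the density $\kappa_\infty D_\nu/(2G)$ on $(0,1)$, and
$$D_\nu'=\kappa_\infty\,\frac{1-2p^*}{G}\,D_\nu .$$
Solving this equation gives the stated density, whose constant is fixed by total mass one. The limit is unique, so the whole sequence converges. Welfare converges because $W$ and $p^*$ are continuous. ∎

## Appendix D. Large cohorts: Proof of Theorem 3

*Step 1: the cycle.* Let $\bar\rho=1-\rho$, $\alpha_0=\rho(1-\pi)$ and $\alpha_1=\alpha_0+\bar\rho$. Consider the points $\alpha_j\bar\rho^{\,m}$ and $1-\alpha_j\bar\rho^{\,m}$, for $j\in\{0,1\}$ and $m\ge0$.

Equality of two of these points is a polynomial equation in $\rho$ that fails for $\rho<1$ close to 1. So they are all distinct for $\rho$ outside a countable set. Fix such a $\rho$. The points accumulate only at 0 and 1, along geometric sequences with a common ratio. Hence there is $\gamma>0$ such that $|z-z'|\ge\gamma z(1-z)$ for any two distinct points $z,z'$.

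Let $\beta_m=\frac12(1+(1-2\lambda)^m)$, and exclude the countably many $\lambda$ for which some $\beta_m$ equals $\hat p$. Let $T$ be the first $m$ with $\beta_m<\hat p$. Then $T\to\infty$ as $\lambda\to0$.

A *label* is a triple $L=(m,i,j)$ with $1\le m\le T$ and $i,j\in\{0,1\}$. It records that signals were last used $m$ periods ago, that the state was then $i$, and that it was $j$ on the previous occasion. We prescribe the following behavior.

- If $m<T$, play $i$. The next label is $(m+1,i,j)$.
- If $m=T$, buy the signal and follow it. The next label is $(1,\theta,i)$.

Put $z_{(m,0,j)}=\alpha_j\bar\rho^{\,m-1}$ and $z_{(m,1,j)}=1-z_{(m,0,1-j)}$. Let $I_L$ be the closed interval with center $z_L$ and radius $(2+m/T)\bar\rho^{\,T+m-1}$. Let $J_L$ have the same center and twice the radius.

For large $T$, the prescribed dynamics map $I_L$ into the interior of the next label's interval. For $m<T$, distances to the center are multiplied by $\bar\rho$. For $m=T$, the image lies within $\bar\rho^{\,T}+3\bar\rho^{\,2T}$ of the next center.

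The radii are $O(\bar\rho^{\,T})\,z_L(1-z_L)$, so the $J_L$ are disjoint for large $T$. Let $z\in J_L$, and let $K$ be as in the proof of Lemma 5. For $x\in I_L$,
$$K(z,x)\le\frac{(z-x)^2}{x(1-x)}=O(\bar\rho^{\,2T})\,z_L(1-z_L).$$
For $x$ in any other interval $I_{L'}$, the separation of the centers gives $K(z,x)\ge\gamma'z_L(1-z_L)$, where $\gamma'>0$ does not depend on $T$. Fix $\lambda$ so small that the second bound strictly exceeds the first.

*Step 2: a restricted equilibrium.* Consider symmetric strategies that follow the prescription for $L$ whenever $k/n\in J_L$. On $I_L$, any such strategy induces the prescribed $\chi_\theta$ up to an error that is exponentially small in $n$. For large $n$, the compact set $I=\bigcup_LI_L\subset(0,1)$ is therefore invariant, and labels evolve as prescribed.

Consider pairs made of such a strategy and a symmetric law on $\{0,1\}\times I$. Map each pair to the set of pairs whose strategy is a best reply to the given law at all unrestricted counts, and whose law is invariant for the given strategy. Beliefs are continuous in the law, because $I$ is a compact subset of $(0,1)$. So this correspondence has a closed graph and nonempty convex values. It has a fixed point by the Kakutani–Fan–Glicksberg theorem.

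*Step 3: verification.* At the fixed point, $m$ is uniform on $\{1,\dots,T\}$, and each label has a positive probability that does not depend on $n$. As a function of $x$, $B_k(x)$ is proportional to $e^{-nK(k/n,x)}$. By Step 1, an agent with $k/n\in J_L$ therefore assigns probability $1-o(1)$ to the label $L$, uniformly in $k$.

Given $L=(m,i,j)$, let $\tilde x$ be the share that would prevail had everyone followed the prescription since signals were last used. Both $L$ and $\tilde x$ are determined at that date. The difference $x-\tilde x$ is exponentially small, so $B_k(x)=(1+o(1))B_k(\tilde x)$ uniformly. The Markov property of the state then gives $\mathbf P(\theta=i\mid k)\to\beta_m$, uniformly over $k/n\in J_L$.

Now $\beta_m>\hat p$ for $m<T$, and $\frac12<\beta_T<\hat p$. So the prescription is optimal for large $n$, and the fixed point is an ESS. Its welfare converges to
$$w(\lambda)=\frac1T\sum_{m=1}^T\max(\beta_m,\hat p).$$
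Let $b=\log(1/(2\hat p-1))$. As $\lambda\to0$, $2\lambda T\to b$, and this Riemann sum converges to
$$\frac1b\int_0^b\frac{1+e^{-s}}2\,ds=\frac12+\frac{1-\hat p}{b}.$$
The integrand exceeds $\hat p$ on $[0,b)$, so the limit exceeds $\hat p$. ∎
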